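\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo,amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newenvironment{example}{\begin{Example}}{\hfill\(\diamondsuit\)\end{Example}}
\setlist[enumerate]{label=\textup{(\alph*)},nosep}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Nbar}{\overline{\mathbb{N}}_0}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sQ}{\mathsf{Q}}
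\newcommand{\sP}{\mathsf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sC}{\mathsf{C}}

\title{The Exact Scope of Level-\(k\) Foundations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.}
Liu and Ziegler separate a player's level \(k\) from her order \(n\) of reasoning about rationality. Their main theorem assumes that each level is certain to face the level just below, and it finds two regimes: \(n\)-rationalizability if \(n<k\), and classic level-\(k\) behavior if \(n\geq k\). We allow each level an \emph{arbitrary} set of beliefs about the co-player's level, including beliefs in equal or higher levels. We characterize when the behavior of one type at one order is contained in that of another in all finite two-player games. For compact sets of beliefs, the criterion is inclusion between two sets of belief hierarchies, and a single choice can tell the two players apart exactly when these sets are disjoint. This yields necessary and sufficient conditions for each regime of their theorem. It also determines where the division into two regimes survives. Among models with one belief per level, these are exactly the models that \emph{censor} a common level distribution, whereas Cognitive Hierarchy truncates it.
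\end{quote}

\hfill\begin{minipage}{0.5\textwidth}\small
``And there are some, I believe, who practise the fourth, fifth and higher degrees.''\\[0.5ex]
John Maynard \citet[Chapter 12]{keynes}
\end{minipage}

\section{Introduction}

Level-based models describe a subject by a single number \citep{nagel,stahl,chc}. That number has to account both for what she thinks of her co-player and for how far she reasons. \citet{lz}, henceforth LZ, give the two roles separate indices. The level \(k\) is a privately known type that restricts beliefs about the co-player's level. The order \(n\) counts rounds of \(\Delta\)-rationalizability. Their main result (Theorem~1) concerns the restriction, called (KL), under which every type \(k\) is certain to face type \(k-1\). The actions of player \(i\)'s type \(k\) that survive \(n\) rounds are then
\begin{equation}\label{eq:LZ}
\begin{cases}
R_i^n, & \text{if } n<k,\\
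L_i^k[p], & \text{if } n\geq k,
\end{cases}
\end{equation}
where \(R_i^n\) is the set of \(n\)-rationalizable actions and \(L_i^k[p]\) is classic level-\(k\) behavior under the anchor \(p\). There are thus two regimes. In the first only the order matters, and in the second only the level matters.

Restriction (KL) is demanding. A subject may be unsure about her co-player's level, or may think it is as high as her own. LZ analyze two other restrictions, both involving lower levels only, and leave beliefs in equal or higher levels for future work. This raises the question of what becomes of \eqref{eq:LZ} under an arbitrary restriction.

We let each type \(k\) choose its belief from an arbitrary nonempty set \(Q_k\) of distributions over levels. To each type and order we attach a set of belief hierarchies that does not depend on the game. There are three main results.
\begin{itemize}
\item \emph{Comparison.} Theorem~\ref{thm:comparison} characterizes every inclusion between the behavior of two types that holds in all games and under all anchors. The restrictions, levels, and orders are arbitrary. For compact restrictions, behavior is always nested if and only if the sets of hierarchies are nested. It is disjoint in some game if and only if those sets are disjoint.
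\item \emph{Exact thresholds.} Theorem~\ref{thm:levelk} extends \eqref{eq:LZ} to every restriction and gives its converse. The single threshold \(k\) splits into three indices, which all equal \(k\) under (KL). The first line of \eqref{eq:LZ} holds far beyond (KL). The second line, required of all levels, is equivalent to (KL).
\item \emph{Two regimes.} Theorem~\ref{thm:regimes} asks when behavior depends only on \(n\) for \(n<k\) and only on \(k\) for \(n\geq k\). This forces beliefs in lower levels. With one belief per type, it holds if and only if there is a random level \(X\) such that each type \(k\) believes the co-player's level to be \(\min\{X,k-1\}\). Classic level-\(k\) is the case \(X=\infty\). A corresponding characterization holds for compact sets of beliefs, under a maximality condition that \eqref{eq:LZ} satisfies.
\end{itemize}
As an application, we show that a single choice can separate two different levels of the Cognitive Hierarchy (CH) model once the higher one reasons for two rounds. Under (KL), separating level \(k\) from a higher level requires the latter to reason for \(k+1\) rounds.

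Like LZ, we study finite static games with two players. All necessity statements refer to the class of all such games. In one particular game, two types can of course agree for other reasons.

Section~\ref{sec:primitives} sets up the model, and Section~\ref{sec:hierarchies} derives the sets of hierarchies. Sections~\ref{sec:comparison}--\ref{sec:regimes} prove the three theorems. Section~\ref{sec:CH} treats CH.

\subsection{Related Literature and Contributions}

The closest work is LZ, which builds on \citet{liu} and on the \(\Delta\)-rationalizability of \citet{bs}. The model is theirs, and our sufficiency arguments extend their inductions. \citet{bfk} relate classic level-\(k\) to finite-order rationalizability through epistemic type structures, and \citet{sz} prove that level-\(k\) actions are \(k\)-rationalizable. \citet{lz2} find the smallest game in which reasoning about lower positive levels excludes a rationalizable action at every level above one and under every anchor. Each of these results concerns particular beliefs about levels. \citet{strzalecki} allows general beliefs about lower levels, and \citet{levin} allow belief in an equally sophisticated co-player. Our contribution is to characterize how behavior depends on the restriction, the level, and the order together.

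The method comes from the theory of type spaces \citep{mz}. \citet{dfm06,dfm07} show that two Harsanyi types have the same rationalizable actions in all games exactly when they have the same belief hierarchy; see also \citet{ely}. \citet{bm} and \citet{bmt} study when types can be forced to act differently. \citet{shi} prove an equivalence result for non-probabilistic graphs of belief in rationality, and \citet{gv} reduce hierarchies within a fixed game. We borrow from this literature the idea of eliciting beliefs through bets on the co-player's report. Representing \(\Delta\)-rationalizability as a union over types goes back to \citet{bs}, and types that doubt rationality appear in \citet{gwz}.

Our setting requires comparing \emph{sets} of hierarchies, for inclusion as well as equality. Moreover, payoffs cannot be conditioned on the co-player's level, and a co-player who is not assumed to be rational can imitate the anchor. The tests we use to handle this are a negation-free version of the belief operators of \citet{ms} and the linear probability formulas of \citet{fh}. In computer science, \citet{jl} similarly compare set-valued probabilistic specifications through the sets of processes that satisfy them.

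\section{The Primitive Objects: Games and Level Restrictions}\label{sec:primitives}

\subsection{Notation}
Let \(\NN=\{1,2,\dots\}\) and \(\NN_0=\NN\cup\{0\}\). Let \(\Nbar=\NN_0\cup\{\infty\}\) be the one-point compactification, with \(\infty-1=\infty\). For a metrizable space \(X\), \(\Delta(X)\) is the set of Borel probability measures with the weak topology, and \(\delta_x\) is a Dirac measure. For any \(Y\subseteq X\), \(\Delta(Y)\) consists of the measures concentrated on some Borel subset of \(Y\). Given nonempty sets of measures \(M_t\), we write \(\sum_t q(t)M_t\) for the set of mixtures \(\sum_t q(t)\sigma_t\) with \(\sigma_t\in M_t\).

\subsection{The Game}
A game has players \(i\in\{1,2\}\), finite action sets \(A_i\), and payoffs \(\pi_i\). The set of best replies to \(\nu\in\Delta(A_{-i})\) is \(r_i(\nu)\), and \(r_i(M):=\bigcup_{\nu\in M}r_i(\nu)\). An \emph{anchor} is a pair \(p\in\Delta(A_1)\times\Delta(A_2)\). Rationalizability and classic level-\(k\) are given by
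\[
R_i^0=A_i,\quad R_i^{n+1}=r_i\big(\Delta(R_{-i}^n)\big),\qquad
L_i^1[p]=r_i(p_{-i}),\quad L_i^{k+1}[p]=r_i\big(\Delta(L_{-i}^k[p])\big).
\]

\subsection{Level Restrictions}
As in LZ, each player has one type for each level \(k\in\NN_0\). Type \(0\) has a constant payoff, and the others have payoff \(\pi_i\). A \emph{restriction} is a sequence \(Q=(Q_k)_{k\in\NN}\) of nonempty sets \(Q_k\subseteq\Delta(\NN_0)\). Type \(k\geq1\) may hold any conjecture about the co-player's level and action such that
\begin{itemize}[nosep,leftmargin=4em]
\item[(K1)] conditional on level \(0\), if it has positive probability, the action has distribution \(p_{-i}\), and
\item[(KQ)] the distribution of the level belongs to \(Q_k\).
\end{itemize}
For \(k\geq 1\), the actions surviving the successive rounds of \(\Delta\)-rationalizability are \(\sQ^0_{i,p}(k)=A_i\) and
\begin{equation}\label{eq:rec}
\sQ^{n+1}_{i,p}(k)=r_i\Bigg(\bigcup_{q\in Q_k}\Big[q(0)p_{-i}+\sum_{t\geq1}q(t)\Delta\big(\sQ^n_{-i,p}(t)\big)\Big]\Bigg).
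\end{equation}
By induction these sets are nonempty and decrease in \(n\), so survival of the earlier rounds need not be imposed separately. Their intersection is \(\sQ^\infty_{i,p}(k)\). A second restriction \(P\) gives sets \(\sP^n_{i,p}(k)\) in the same way.

We call \(Q\) \emph{compact} if every \(Q_k\) is compact, \emph{single-valued} if every \(Q_k\) is a singleton, and \emph{downward} if \(Q_k\subseteq\Delta(\{0,\dots,k-1\})\) for every \(k\). LZ study three compact downward restrictions:
\begin{itemize}[nosep]
\item downward rationalizability, with \(Q_k=\Delta(\{0,\dots,k-1\})\);
\item \(\sL\)-rationalizability, with \(Q_k=\{\delta_{k-1}\}\), which is (KL);
\item \(\sC\)-rationalizability, with \(Q_k=\{f^k\}\), where \(f\in\Delta(\NN_0)\) has full support and \(f^k\) is \(f\) conditioned on \(\{0,\dots,k-1\}\).
\end{itemize}
A relation holds \emph{always} if it holds for every game, every anchor, and both players. In such statements we drop the subscripts \(i\) and \(p\).

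\section{The Derived Sets of Hierarchies}\label{sec:hierarchies}

We now describe a player without referring to her level. She follows the anchor, written \(\zero\); or she is unconstrained, written \(\top\); or she best responds to a belief about the description of her co-player.

Formally, let \(X_0\) be a singleton and \(X_{j+1}:=\{\zero,\top\}\sqcup\Delta(X_j)\). The projection \(X_1\to X_0\) is constant. Each later projection fixes \(\zero\) and \(\top\) and pushes measures forward along the preceding one. The inverse limit \(\cH\) is compact and metrizable. By Kolmogorov's extension theorem, as in \citet{mz}, we may identify
\[
\cH=\{\zero,\top\}\sqcup\Delta(\cH)
\]
as topological spaces. Elements of \(\cH\) are \emph{hierarchies}.

Given \(Q\), put \(H^n(0):=\{\zero\}\) for all \(n\). For \(k\geq1\), put
\begin{equation}\label{eq:H}
H^0(k):=\cH,\qquad H^{n+1}(k):=\bigcup_{q\in Q_k}\sum_{t\geq0}q(t)\Delta\big(H^n(t)\big),\qquad H^\infty(k):=\bigcap_{n\in\NN_0}H^n(k).
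\end{equation}
We write \(H_Q^n(k)\) when the restriction matters. These sets decrease in \(n\), and \(H^n(k)\subseteq\Delta(\cH)\) if \(k,n\geq1\). For \(q\in Q_k\), the set \(H^\infty(k)\) contains \(\sum_t q(t)\Delta(H^\infty(t))\). All the sets are nonempty. Indeed, pick \(q_k\in Q_k\) for each \(k\). The equations \(v_0=\zero\) and \(v_k=\sum_t q_k(t)\delta_{v_t}\) define hierarchies coordinate by coordinate, and \(v_k\in H^n(k)\) for all \(n\) by induction.

Next, fix a game and an anchor. We assign sets of actions to each \(h\neq\zero\) as in interim correlated rationalizability. Let \(b_i^0(h):=A_i\), and let \(b_i^j(\top):=A_i\) for all \(j\in\NN_0\). For \(h\in\Delta(\cH)\), let \(a\in b_i^{j+1}(h)\) if and only if \(a\in r_i(\int\kappa\,dh)\) for some Borel map \(\kappa:\cH\to\Delta(A_{-i})\) with
\[
\kappa(\zero)=p_{-i}\quad\text{and}\quad\kappa(g)\in\Delta\big(b_{-i}^j(g)\big)\text{ for all }g\neq\zero.
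\]
These sets decrease in \(j\). For \(H\subseteq\cH\), let \(b_i^j(H):=\bigcup_{h\in H\setminus\{\zero\}}b_i^j(h)\).

The following events will turn out to be the ones that games can detect. The family of \emph{tests} is the smallest family of subsets of \(\cH\) with three properties.
\begin{itemize}[nosep]
\item It contains \(N:=\{\zero,\top\}\).
\item It is closed under unions and intersections of two sets.
\item It contains
\[
[\phi]:=\{\top\}\cup\Big\{h\in\Delta(\cH):\textstyle\int\phi\,dh\geq0\Big\}
\]
for every \emph{bet} \(\phi\). A bet is a function \(\phi=c_0+\sum_{u=1}^J c_u1_{F_u}\), where \(J\geq0\), \(c_0\in\mathbb R\), \(c_1,\dots,c_J\geq0\), and \(F_1,\dots,F_J\) are tests.
\end{itemize}
For instance, \([1]=\cH\setminus\{\zero\}\) and \([-1]=\{\top\}\). Each test is given by a finite expression. By induction on the expression, every test contains \(\top\) and is closed, and every bet is upper semicontinuous.

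\begin{lemma}\label{lem:actions}
Fix a game and an anchor. For all \(i\) and \(j\in\NN_0\), the sets \(b_i^j(h)\) are nonempty, and \(E_i^j(a):=\{h\neq\zero:a\in b_i^j(h)\}\) is a test for every \(a\in A_i\).
\end{lemma}

\begin{proof}
We have \(E_i^0(a)=[1]\). Assume the claim for \(j\), so that \(b_{-i}^j\) is Borel. For \(h\in\Delta(\cH)\), the conjectures \(\int\kappa\,dh\) in the definition of \(b_i^{j+1}(h)\) form the nonempty polytope
\[
C(h)=h(\{\zero\})p_{-i}+\sum_{\emptyset\neq S\subseteq A_{-i}}h\big(\{g\neq\zero:b_{-i}^j(g)=S\}\big)\Delta(S).
\]
Hence \(b_i^{j+1}(h)\neq\emptyset\). Fix \(a\in A_i\). For \(\alpha\in\Delta(A_i)\), define \(w_\alpha(a'):=\pi_i(a,a')-\pi_i(\alpha,a')\) and
\[
\phi_\alpha(\zero):=p_{-i}\cdot w_\alpha,\qquad \phi_\alpha(g):=\max_{a'\in b_{-i}^j(g)}w_\alpha(a')\quad\text{for }g\neq\zero.
\]
Now \(a\in b_i^{j+1}(h)\) if and only if \(\max_{\nu\in C(h)}\min_\alpha\nu\cdot w_\alpha\geq0\). By the minimax theorem, this holds if and only if \(\int\phi_\alpha\,dh\geq0\) for every \(\alpha\).

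For each linear order on \(A_{-i}\), the \(\alpha\) for which \(w_\alpha\) is weakly increasing form a polytope, on which \(\alpha\mapsto\phi_\alpha\) is affine. These polytopes cover \(\Delta(A_i)\). Thus \(E_i^{j+1}(a)\) is the intersection of the sets \([\phi_\alpha]\) over their finitely many vertices.

It remains to see that \(\phi_\alpha\) is a bet. It takes finitely many values, the largest at \(\top\). For each value \(c\), the set \(\{\phi_\alpha\geq c\}\) is the union of the tests \(E_{-i}^j(a')\) with \(w_\alpha(a')\geq c\), together with \(N\) if \(\phi_\alpha(\zero)\geq c\). So this set is a test. The function \(\phi_\alpha\) is a constant plus a nonnegative combination of the indicators of these sets.
\end{proof}

The sets in \eqref{eq:H} determine behavior in every game.

\begin{proposition}[Representation]\label{prop:rep}
For every restriction, game, and anchor, and all \(k\in\NN\), \(j\in\NN_0\), and \(n\in\Nbar\),
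\[
b_i^j\big(H^n(k)\big)=\sQ_{i,p}^{\min\{j,n\}}(k).
\]
In particular, \(\sQ_{i,p}^n(k)=b_i^j(H^n(k))\) for all sufficiently large \(j\).
\end{proposition}

\begin{proof}
We use induction on \(j\). If \(j=0\) or \(n=0\), both sides equal \(A_i\). So let \(m:=\min\{j,n\}\geq1\).

For \(\subseteq\), we may take \(n\) finite, since \(H^\infty(k)\subseteq H^j(k)\). Let \(h=\sum_tq(t)\sigma_t\) with \(q\in Q_k\) and \(\sigma_t\in\Delta(H^{n-1}(t))\), and let \(\kappa\) justify \(a\in b_i^j(h)\). Then \(\int\kappa\,d\sigma_0=p_{-i}\). For \(t\geq1\) we have \(\int\kappa\,d\sigma_t\in\Delta(\sQ_{-i,p}^{m-1}(t))\). This is trivial if \(n=1\), and otherwise it follows from the induction hypothesis and \(\zero\notin H^{n-1}(t)\). By \eqref{eq:rec}, \(a\in\sQ_{i,p}^m(k)\).

For \(\supseteq\), let \(a\) be a best reply to \(\nu=q(0)p_{-i}+\sum_{t\geq1}q(t)\nu_t\), with \(q\in Q_k\) and \(\nu_t\in\Delta(\sQ_{-i,p}^{m-1}(t))\). For each \(t\geq1\) and each \(a'\) in the support of \(\nu_t\), the induction hypothesis gives \(g_{t,a'}\in H^{n-1}(t)\setminus\{\zero\}\) with \(a'\in b_{-i}^{j-1}(g_{t,a'})\). Then
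\[
h:=q(0)\delta_\zero+\sum_{t\geq1}\sum_{a'}q(t)\nu_t(a')\delta_{g_{t,a'}}\in H^n(k).
\]
At each atom \(g\neq\zero\) of \(h\), let \(\kappa(g)\) be the conditional distribution of \(a'\) given \(g_{t,a'}=g\). Set \(\kappa(\zero)=p_{-i}\), and elsewhere let \(\kappa(g)\) be uniform on \(b_{-i}^{j-1}(g)\). Then \(\int\kappa\,dh=\nu\), so \(a\in b_i^j(h)\).

The last sentence of the proposition also holds for \(n=\infty\), because \(A_i\) is finite.
\end{proof}

\section{Comparing Types Across All Games}\label{sec:comparison}

Proposition~\ref{prop:rep} passes from hierarchies to behavior. Our first theorem says how much of this step can be reversed.

\begin{theorem}\label{thm:comparison}
Let \(Q\) and \(P\) be restrictions, \(k,l\in\NN\), and \(n,m\in\Nbar\). Put \(H:=H_Q^n(k)\) and \(H':=H_P^m(l)\).
\begin{enumerate}
\item \(\sQ^n(k)\subseteq\sP^m(l)\) holds always if and only if every test that meets \(H\) also meets \(H'\).
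\item If \(P\) is compact, then \(\sQ^n(k)\subseteq\sP^m(l)\) holds always if and only if \(H\subseteq H'\).
\item If \(Q\) and \(P\) are compact, then \(\sQ^n(k)\cap\sP^m(l)\neq\emptyset\) holds always if and only if \(H\cap H'\neq\emptyset\).
\end{enumerate}
\end{theorem}

Part (a) needs no assumption on the restrictions. Part (c) is the statement relevant to an experimenter, who observes one action rather than a set. It says when some game is guaranteed to reveal which of two hypotheses about a subject is true.

The proof uses two lemmas. The first is a converse to Lemma~\ref{lem:actions}.

\begin{lemma}[Betting game]\label{lem:game}
For every finite collection of tests, there are a symmetric game with action set \(A\), an anchor \(p\), and a surjection \(\tau:\cH\to A\) with the following property. For each test \(E\) in the collection, and all \(Q\), \(i\), \(k\in\NN\), and \(n\in\Nbar\),
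\[
\sQ_{i,p}^n(k)\cap\tau(E)\neq\emptyset\iff H_Q^n(k)\cap E\neq\emptyset.
\]
\end{lemma}

\begin{proof}
Fix an expression for each test in the collection. Call every test occurring in these expressions a \emph{subtest}, and let \(\phi_1,\dots,\phi_B\) be all the bets that occur. Put \(\tau(\zero):=\zero\) and \(\tau(\top):=\top\). For \(h\in\Delta(\cH)\), let \(\tau(h)\in\{0,1\}^B\) have coordinate \(s\) equal to \(1\) exactly when \(\int\phi_s\,dh\geq0\). The map \(\tau\) is Borel. Let \(A:=\tau(\cH)\).

Every subtest is a union of fibers of \(\tau\). Thus, if \(\phi_s=c_0+\sum_uc_u1_{F_u}\), the function \(\hat\phi_s:=c_0+\sum_uc_u1_{\tau(F_u)}\) on \(A\) satisfies \(\hat\phi_s\circ\tau=\phi_s\). Let the actions \(\zero\) and \(\top\) pay \(-1\) regardless of the co-player's action. Let a vector \(y\in A\) pay
\[
\sum_{s=1}^By_s\hat\phi_s(a')
\]
against the co-player's action \(a'\). So \(y\) lists the bets that the player accepts. Both anchors are \(\delta_\zero\).

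Every \(\nu\in\Delta(A)\) is the image under \(\tau\) of some \(h\in\Delta(\cH)\). For any such \(h\), the action \(\tau(h)\) earns \(\sum_s\max\{\nu\cdot\hat\phi_s,0\}\) against \(\nu\), and no action earns more. Taking \(\kappa(g)=\delta_{\tau(g)}\), induction on \(j\) gives
\begin{equation}\label{eq:truth}
\tau(h)\in b_i^j(h)\quad\text{for all }j\text{ and all }h\neq\zero.
\end{equation}
We also obtain the following bounds on the loss relative to a best reply to \(\nu\).
\begin{itemize}[nosep,leftmargin=3em]
\item[(\(\ast\))] The actions \(\zero\) and \(\top\) lose at least \(1\). A vector loses at least \(|\nu\cdot\hat\phi_s|\) if it accepts bet \(s\) when \(\nu\cdot\hat\phi_s<0\), or declines it when \(\nu\cdot\hat\phi_s>0\).
\end{itemize}

We claim that for each subtest \(F\), each \(j\) exceeding the nesting depth of brackets in \(F\), and each \(h\neq\zero\),
\begin{equation}\label{eq:sound}
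b_i^j(h)\cap\tau(F)\neq\emptyset\implies h\in F.
\end{equation}
We use induction on the expression. Since \(\top\in F\), we may assume \(h\in\Delta(\cH)\). For \(F=N\) the premise is false by (\(\ast\)). Unions and intersections are immediate. Let \(F=[\phi_s]\) with \(\phi_s=c_0+\sum_uc_u1_{F_u}\). The premise gives a vector \(y\) with \(y_s=1\) that is a best reply to some \(\nu=\int\kappa\,dh\), where \(\kappa\) is as in the definition of \(b_i^j(h)\). By (\(\ast\)), \(\nu\cdot\hat\phi_s\geq0\). We have \(\kappa(g)(\tau(F_u))\leq1_{F_u}(g)\) for \(g\neq\zero\) by the induction hypothesis, and for \(g=\zero\) because \(\kappa(\zero)=\delta_\zero\). Since \(c_u\geq0\), it follows that \(\int\phi_s\,dh\geq\nu\cdot\hat\phi_s\geq0\). This proves \eqref{eq:sound}.

The lemma follows from \eqref{eq:truth}, \eqref{eq:sound}, and Proposition~\ref{prop:rep}. The exclusion of \(h=\zero\) is harmless, because if \(\zero\in H_Q^n(k)\), then \(n=0\) and \(\top\in H_Q^n(k)\cap E\).
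\end{proof}

For a test \(E\) with a fixed expression and \(\varepsilon>0\), let \(E^{+\varepsilon}\) be the set obtained by replacing ``\(\geq0\)'' with ``\(>\varepsilon\)'' in every bracket of the expression. By induction, \(E^{+\varepsilon}\) is an open subset of \(E\) that grows as \(\varepsilon\) falls.

\begin{lemma}[Separation]\label{lem:sep}
Let \(Q\) be compact, \(k\in\NN_0\), and \(n\in\Nbar\). For every \(h\notin H^n(k)\), there are a test \(E\) and \(\varepsilon>0\) such that \(h\in E^{+\varepsilon}\) and \(E\cap H^n(k)=\emptyset\). In particular, \(H^n(k)\) is closed.
\end{lemma}

\begin{proof}
We use the following case of \citet[Theorem 11]{strassen}. Let \(K_0,K_1,\dots\) be nonempty closed subsets of \(\cH\), and let \(q\in\Delta(\NN_0)\) and \(h\in\Delta(\cH)\). If \(q(S)\leq h(\bigcup_{t\in S}K_t)\) for every \(S\subseteq\NN_0\), then \(h\in\sum_tq(t)\Delta(K_t)\). By countable additivity, it is enough to check finite \(S\).

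It suffices to treat finite \(n\), and we use induction on \(n\). If \(k=0\), take \(E=[1]\). If \(k\geq1\) and \(n=0\), there is nothing to prove. If \(k,n\geq1\) and \(h\in N\), take \(E=N\). So let \(k,n\geq1\) and \(h\in\Delta(\cH)\). The sets \(K_t:=H^{n-1}(t)\) are closed by the induction hypothesis.

Fix \(q\in Q_k\). Since \(h\notin\sum_tq(t)\Delta(K_t)\), there is a nonempty finite \(S\) such that the open set \(O:=\cH\setminus\bigcup_{t\in S}K_t\) satisfies \(h(O)>1-q(S)\). Apply the induction hypothesis to a point of \(O\) and each \(t\in S\), and intersect the resulting tests. This shows that \(O\) is covered by open sets \(F^{+\varepsilon}\) with \(F\subseteq O\) a test. By inner regularity, finitely many of them cover a compact set of measure greater than \(1-q(S)\). Taking the union of these tests and the least margin, we obtain a test \(F\subseteq O\), a margin \(\varepsilon>0\), and a number \(c\) with
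\[
h(F^{+\varepsilon})>c>1-q(S).
\]
Let \(E_q:=[1_F-c]\). Then \(h\in E_q^{+\eta}\) for all small \(\eta>0\). If \(q'(S)>1-c\), every \(h'\in\sum_tq'(t)\Delta(K_t)\) has \(h'(F)\leq1-q'(S)<c\), so \(h'\notin E_q\).

The condition \(q'(S)>1-c\) defines an open neighborhood of \(q\). Finitely many such neighborhoods cover \(Q_k\). The intersection of the corresponding tests \(E_q\) has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
(a) Suppose a test \(E\) meets \(H\) but not \(H'\). In its betting game, \(\tau(E)\) meets \(\sQ_{i,p}^n(k)\) but not \(\sP_{i,p}^m(l)\), so the inclusion fails. Conversely, suppose every test that meets \(H\) meets \(H'\), and let \(a\in\sQ_{i,p}^n(k)\) in some game. By Proposition~\ref{prop:rep}, each test \(E_i^j(a)\) of Lemma~\ref{lem:actions} meets \(H\), and hence meets \(H'\). So \(a\in b_i^j(H')\) for all \(j\), which gives \(a\in\sP_{i,p}^m(l)\).

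(b) If \(H\subseteq H'\), the condition in (a) holds. If \(h\in H\setminus H'\), Lemma~\ref{lem:sep} gives a test that violates it.

(c) Let \(h\in H\cap H'\). We may assume \(h\neq\zero\), since otherwise \(H=H'=\cH\). The set \(\bigcap_jb_i^j(h)\) is nonempty, and by Proposition~\ref{prop:rep} it lies in both sets of actions. Conversely, let \(H\cap H'=\emptyset\). By Lemma~\ref{lem:sep}, every hierarchy lies in the interior of a test that misses \(H\) or misses \(H'\). Finitely many of these tests cover the compact space \(\cH\). In their betting game, every action belongs to \(\tau(E)\) for one of them. It is therefore excluded for at least one of the two types.
\end{proof}

\begin{example}[Compactness is needed in (b) and (c)]
Let \(Q_2=\{\delta_0\}\), and let \(Q_t=\{\frac1t\delta_0+(1-\frac1t)\delta_2\}\) for \(t\geq3\). Let \(Q_1=\{q\}\), where \(q\) has support \(\{3,4,\dots\}\). Let \(P\) agree with \(Q\), except that \(P_1\) consists of all finitely supported distributions on \(\{3,4,\dots\}\).

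In any game, the sets \(\sQ_{-i,p}^2(t)\), \(t\geq 3\), take finitely many values. Moving the mass of \(q\) to one representative of each value shows that \(\sQ^3(1)\subseteq\sP^3(1)\) always. Yet the sets \(H^2(t)\), \(t\geq 3\), are distinct singletons. So the only element of \(H_Q^3(1)\) has infinitely many atoms, while every element of \(H_P^3(1)\) has finitely many. The two sets are disjoint.

Passing to closures does not repair (b). Take \(Q_1=P_1=\{\delta_0\}\), \(Q_2=\{\frac12\delta_0+\frac12\delta_1\}\), and \(P_2=\{\alpha\delta_0+(1-\alpha)\delta_1:0\leq\alpha<\frac12\}\). Then \(H_Q^2(2)\) lies in the closure of \(H_P^2(2)\), but the test \([1_N-\frac12]\) meets only the former set.
\end{example}

\subsection{Robustness}
The betting game has ties, and its anchor is a dominated action. For compact restrictions, neither feature drives the result. The proof is in the appendix.

\begin{proposition}\label{prop:robust}
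In the setting of Theorem~\ref{thm:comparison}, let \(P\) be compact and \(H\not\subseteq H'\). Then there is a symmetric game such that \(\sQ_{i,p}^n(k)\not\subseteq\sP_{i,p}^m(l)\) for all payoffs sufficiently close to its payoffs and all anchors sufficiently close to the uniform anchor. If \(Q\) is also compact and \(H\cap H'=\emptyset\), the same holds with the conclusion \(\sQ_{i,p}^n(k)\cap\sP_{i,p}^m(l)=\emptyset\).
\end{proposition}

\section[Level-k Rationalizability]{Level-\(k\) Rationalizability}\label{sec:levelk}

We return to \eqref{eq:LZ}, now with an arbitrary restriction \(Q\). Call level \(t\) \emph{possible} for \(k\geq1\) if \(q(t)>0\) for some \(q\in Q_k\). No level is possible for \(0\). A \emph{chain} of length \(j\) from \(k\) is a sequence \(k=k_0,k_1,\dots,k_j\) in which each term is possible for its predecessor. Define three indices in \(\Nbar\), with \(\inf\emptyset=\infty\).
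\begin{itemize}[nosep]
\item \(d(k)\) is the infimum of the lengths of chains from \(k\) that end at \(0\).
\item \(D(k)\) is the supremum of the lengths of all chains from \(k\).
\item \(e(k):=\inf\{n:k\notin S_n\}\), where \(S_0:=\NN\) and \(S_{n+1}:=\{t\in\NN:q(S_n)=1\text{ for some }q\in Q_t\}\).
\end{itemize}
The sets \(S_n\) decrease, so \(n<e(k)\) if and only if \(k\in S_n\). In words, the anchor \emph{can} enter the reasoning of type \(k\) at order \(d(k)\), it \emph{must} enter by order \(e(k)\), and every line of reasoning has reached it by order \(D(k)\).

\begin{theorem}\label{thm:levelk}
Let \(Q\) be any restriction, \(k,m\in\NN\), and \(n\in\Nbar\).
\begin{enumerate}
\item \(\sQ^n(k)\subseteq R^m\) holds always if and only if \(m\leq\min\{n,d(k)\}\).
\item \(\sQ^n(k)\supseteq R^m\) holds always if and only if \(n\leq m\) and \(n<e(k)\).
\item \(\sQ^n(k)\subseteq L^m[p]\) holds always if and only if \(d(k)=D(k)=m\leq n\). In that case equality holds always.
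\item For finite \(n\), \(\sQ^n(k)=\sQ^{n+1}(k)\) holds always if and only if \(n\geq D(k)\). In that case \(\sQ^n(k)=\sQ^\infty(k)\) holds always.
\end{enumerate}
\end{theorem}

Thus every restriction satisfies
\[
\sQ_{i,p}^n(k)=
\begin{cases}
R_i^n, & \text{if } n\leq d(k)\text{ and }n<e(k),\\
L_i^m[p], & \text{if } d(k)=D(k)=m\leq n,
\end{cases}
\]
and for finite \(n\) each identity fails in some game whenever its condition fails. Under (KL) we have \(d(k)=e(k)=D(k)=k\), and this display is Theorem~1 of LZ. Part (d) is the exact form of their Proposition~1, by which type \(k\) behaves as if it stopped after \(k\) rounds. We also obtain the converse of their theorem.

\begin{corollary}\label{cor:converse}
The sets \(\sQ_{i,p}^n(k)\) always obey the first line of \eqref{eq:LZ} if and only if \(d(k)\geq k-1\) and \(e(k)\geq k\) for every \(k\). They always obey the second line if and only if \(Q\) is \textup{(KL)}. In particular, the second line implies the first.
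\end{corollary}

\begin{proof}
The first claim follows from (a) and (b). By (c), the second line is equivalent to \(d(k)=D(k)=k\) for every \(k\). In that case any \(t\) possible for \(k\) has \(t=d(t)\geq k-1\) and \(t=D(t)\leq k-1\).
\end{proof}

To prove the theorem, we compare \(Q\) with three compact restrictions. Their behavior and hierarchies can be read off \eqref{eq:rec} and \eqref{eq:H}.
\begin{itemize}
\item If \(P_k=\{\delta_k\}\), then \(\sP^m(1)=R^m\) and \(H_P^m(1)=\cR_m\), where \(\cR_0:=\cH\) and \(\cR_{m+1}:=\Delta(\cR_m)\).
\item If \(P_k=\{\delta_{k-1}\}\), then \(\sP^m(m)=L^m[p]\) and \(H_P^m(m)=\{\ell_m\}\), where \(\ell_0:=\zero\) and \(\ell_{m+1}:=\delta_{\ell_m}\).
\item If \(P_k=\Delta(\{0,1\})\), write \(W^m:=\sP^m(1)\). Then \(H_P^{m+1}(1)=\Delta(\cY_m)\), where \(\cY_0:=\cH\) and \(\cY_{m+1}:=\{\zero\}\cup\Delta(\cY_m)\). By induction, every restriction always satisfies \(\sQ^m(k)\subseteq W^m\).
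\end{itemize}
We also need the closed sets \(\cZ_0:=\{\zero\}\) and \(\cZ_{m+1}:=\{\zero\}\cup\Delta(\cZ_m)\).

Two observations drive the inductions. First, \(d(0)=D(0)=0\), and for \(k\geq1\) we have \(d(k)=1+\inf_td(t)\) and \(D(k)=1+\sup_tD(t)\), with \(t\) ranging over the levels possible for \(k\). Second, for \(k,n\geq1\) and Borel \(X\subseteq\cH\),
\begin{equation}\label{eq:step}
H^n(k)\subseteq\Delta(X)\implies H^{n-1}(t)\subseteq X\text{ for every }t\text{ possible for }k,
\end{equation}
because each point of such an \(H^{n-1}(t)\) is an atom of some element of \(H^n(k)\). For finite \(n\), the converse of \eqref{eq:step} holds by \eqref{eq:H}.

\begin{lemma}\label{lem:height}
For \(k,n\in\NN_0\), the statements \(D(k)\leq n\), \(H^n(k)\subseteq\cZ_n\), and \(H^n(k)\subseteq\cY_{n+1}\) are equivalent. They imply \(H^j(k)=H^n(k)\) for all \(j\geq n\). If \(k\geq1\), they hold if and only if \(\sQ^n(k)\subseteq W^{n+1}\) holds always.
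\end{lemma}

\begin{proof}
All three statements are true if \(k=0\). All are false if \(k\geq1\) and \(n=0\), since \(\top\in H^0(k)\). If \(k,n\geq1\), the two observations show that each is equivalent to the same statement for \(n-1\) and all \(t\) possible for \(k\). This proves the equivalence. The claim about \(H^j(k)\) follows from \eqref{eq:H} by the same induction. For \(k\geq1\), the third statement is equivalent to \(H^n(k)\subseteq\Delta(\cY_n)\), so the last claim follows from Theorem~\ref{thm:comparison}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levelk}]
(a) and (c). We show that, for all \(k,m\in\NN_0\) and \(n\in\Nbar\),
\[
H^n(k)\subseteq\cR_m\iff m\leq\min\{n,d(k)\},\qquad
H^n(k)\subseteq\{\ell_m\}\iff d(k)=D(k)=m\leq n.
\]
We use induction on \(m\). For \(m=0\), both sides of the first equivalence are true, and both sides of the second say \(k=0\). Let \(m\geq1\). If \(k=0\) or \(n=0\), then \(\zero\in H^n(k)\) and all four statements are false. Otherwise apply the two observations with \(X=\cR_{m-1}\) or \(X=\{\ell_{m-1}\}\). For the implications from right to left, the finite order \(n=m\) suffices, since \(H^n(k)\) decreases in \(n\).

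Theorem~\ref{thm:comparison}(b) now gives both equivalences. In (c), the nonempty set \(H^n(k)\) must equal \(\{\ell_m\}\), which gives equality of behavior.

(b) If the inclusion holds for \(n=\infty\), it holds for every finite \(n\). So it suffices to treat finite \(n\). By induction on \(n\), \(k\in S_n\) implies \(\cR_n\subseteq H^n(k)\): if \(q\in Q_k\) and \(q(S_{n-1})=1\), write \(\sigma\in\Delta(\cR_{n-1})\) as \(\sum_tq(t)\sigma\). Since \(\cR_m\subseteq\cR_n\) for \(m\geq n\), the condition is sufficient.

For necessity, define tests \(T_0:=[-1]\) and \(T_{j+1}:=[1_{T_j}-1]\), and hierarchies \(g_0:=\top\) and \(g_{j+1}:=\delta_{g_j}\). Then \(g_m\in T_m\cap\cR_m\). If the inclusion holds always, Theorem~\ref{thm:comparison}(a) shows that \(T_m\) meets \(H^n(k)\). We prove by induction on \(n\), for all \(k,m\in\NN_0\), that this implies \(n\leq m\) and \(k\in S_n\).

Since \(\zero\notin T_m\), we have \(k\geq1\), which settles \(n=0\). For \(n\geq1\), take \(h=\sum_tq(t)\sigma_t\in T_m\) with \(q\in Q_k\) and \(\sigma_t\in\Delta(H^{n-1}(t))\). As \(h\neq\top\), we have \(m\geq1\) and \(h(T_{m-1})=1\). So \(T_{m-1}\) meets \(H^{n-1}(t)\) whenever \(q(t)>0\). The induction hypothesis gives \(n-1\leq m-1\) and \(q(S_{n-1})=1\).

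(d) If \(n\geq D(k)\), apply Lemma~\ref{lem:height} and Proposition~\ref{prop:rep}. Conversely, if \(\sQ^n(k)=\sQ^{n+1}(k)\) always, then \(\sQ^n(k)\subseteq W^{n+1}\) always, and Lemma~\ref{lem:height} gives \(D(k)\leq n\).
\end{proof}

\begin{example}[Co-players of a similar level]
Let \(Q_k=\Delta(\{k-1,k,k+1\})\). Then \(d(k)=k\) and \(e(k)=D(k)=\infty\). So \(\sQ^n(k)=R^n\) holds always exactly when \(n\leq k\). Unlike under (KL), every further round of reasoning changes the behavior of type \(k\) in some game.
\end{example}

\section{Censored Rationalizability}\label{sec:regimes}

By Corollary~\ref{cor:converse}, the particular sets in \eqref{eq:LZ} single out (KL). The separation of order and level holds more widely. Say that \(Q\) has \emph{two regimes} if there are sets \(U_i^n\) and \(V_i^k\), depending on the game and the anchor, such that always
\[
\sQ_{i,p}^n(k)=
\begin{cases}
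U_i^n, & \text{if } n<k,\\
V_i^k, & \text{if } n\geq k.
\end{cases}
\]
Call the regimes \emph{tight} if, for every \(k\in\NN\), \(V^k\) is the largest behavior of a downward type \(k\) that respects \(U^k\). Formally, \(V^k\subseteq U^k\) holds always, and for every downward \(P\) such that \(\sP^k(k)\subseteq U^k\) holds always, \(\sP^k(k)\subseteq V^k\) holds always.

For \(f\in\Delta(\Nbar)\) and \(j\in\NN_0\), let \(f\wedge j\) be the distribution of \(\min\{X,j\}\) when \(X\) has distribution \(f\). A restriction is \emph{censored} if there is a nonempty closed set \(\cF\subseteq\Delta(\Nbar)\) such that
\[
Q_k=\{f\wedge(k-1):f\in\cF\}\quad\text{for all }k.
\]
A censoring type treats all co-players who are too sophisticated for her as having the highest level she can imagine. A CH type instead discards them and renormalizes. Censored restrictions are compact and downward.

\begin{theorem}\label{thm:regimes}
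\leavevmode
\begin{enumerate}
\item Every censored restriction has two tight regimes. With \(U_i^0=A_i\), and with \(\Delta(V_{-i}^0)\) read as \(\{p_{-i}\}\), they are given for \(n\in\NN\) by
\begin{align*}
U_i^n&=r_i\Bigg(\bigcup_{f\in\cF}\Big[\sum_{t<n}f(t)\Delta(V_{-i}^t)+f([n,\infty])\Delta(U_{-i}^{n-1})\Big]\Bigg),\\
V_i^n&=r_i\Bigg(\bigcup_{f\in\cF}\Big[\sum_{t<n}f(t)\Delta(V_{-i}^t)+f([n,\infty])\Delta(V_{-i}^{n-1})\Big]\Bigg).
\end{align*}
\item Every restriction with two regimes is downward.
\item A single-valued restriction has two regimes if and only if it is censored.
\item A compact restriction has two tight regimes if and only if some censored restriction always yields the same behavior for every type and every order.
\end{enumerate}
\end{theorem}

For \(\cF=\{\delta_\infty\}\), the recursions in (a) give \(U^n=R^n\) and \(V^k=L^k[p]\), which is \eqref{eq:LZ} again. The choice \(\cF=\Delta(\Nbar)\) gives downward rationalizability. Part (b) shows that belief in lower levels, which the classic models assume, is a consequence of having two regimes.

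\begin{proof}[Proof of Theorem~\ref{thm:regimes}]
(a) Put \(\cU_0:=\cH\) and \(\cV_0:=\{\zero\}\). For \(n\geq1\), put
\[
\Gamma_n(X):=\bigcup_{f\in\cF}\Big[\sum_{t<n}f(t)\Delta(\cV_t)+f([n,\infty])\Delta(X)\Big],\qquad
\cU_n:=\Gamma_n(\cU_{n-1}),\qquad\cV_n:=\Gamma_n(\cV_{n-1}).
\]
We claim that \(H^n(k)=\cU_n\) for \(n<k\) and \(H^n(k)=\cV_k\) for \(n\geq k\). This holds if \(n=0\) or \(k=0\). Assume it for \(n-1\).

If \(k>n\), then \(H^{n-1}(t)\) equals \(\cV_t\) for \(t<n\) and \(\cU_{n-1}\) for \(t\geq n\). Censoring at \(k-1\geq n\) leaves the weights of the levels \(t<n\) unchanged. So \eqref{eq:H} gives \(\cU_n\). If \(1\leq k\leq n\), then \(H^{n-1}(t)=\cV_t\) for all \(t<k\), and censoring adds \(f([k,\infty])\) to the weight of level \(k-1\). So \eqref{eq:H} gives \(\cV_k\). Both cases use only the convexity of the sets \(\Delta(X)\), and the same induction applied to \eqref{eq:rec} gives the displayed formulas.

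For tightness, we show that \(\cV_n=\cU_n\cap\cZ_n\). This is clear for \(n=0\). For \(n\geq1\), Lemma~\ref{lem:height} gives \(\cV_t\subseteq\cZ_{n-1}\) for all \(t<n\). Hence, by induction,
\[
\cU_n\cap\cZ_n=\Gamma_n(\cU_{n-1}\cap\cZ_{n-1})=\Gamma_n(\cV_{n-1})=\cV_n.
\]
In particular, \(V^k\subseteq U^k\) always. Let \(P\) be downward with \(\sP^k(k)\subseteq U^k=\sQ^k(k+1)\) always. Then \(H_P^k(k)\subseteq\cU_k\) by Theorem~\ref{thm:comparison}(b), and \(H_P^k(k)\subseteq\cZ_k\) by Lemma~\ref{lem:height}. So \(H_P^k(k)\subseteq\cV_k\), and \(\sP^k(k)\subseteq V^k\) always.

(b) Theorem~\ref{thm:levelk}(d) gives \(D(k)\leq k\). By Lemma~\ref{lem:height}, for \(k>n\) we have \(D(k)\leq n\) if and only if \(U^n\subseteq W^{n+1}\) always. So the inequality \(D(k)\leq n\) holds for all \(k>n\) or for none. Let \(M\) be the least \(n\) for which it holds, with \(M=\infty\) if there is no such \(n\). Then \(D(k)\leq\min\{k,M\}\). If this inequality were strict, \(n=D(k)\) would contradict the minimality of \(M\). Thus
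\begin{equation}\label{eq:D}
D(k)=\min\{k,M\}\quad\text{for all }k.
\end{equation}
If \(t\) is possible for \(k\), then \(D(t)<D(k)\), and \eqref{eq:D} gives \(t<\min\{k,M\}\).

The ``if'' parts of (c) and (d) follow from (a). For the converses, let \(Q\) be compact with two regimes. By Theorem~\ref{thm:comparison}(b), there are sets \(\cU'_n\) and \(\cV'_k\) such that \(H^n(k)=\cU'_n\) for \(n<k\) and \(H^n(k)=\cV'_k\) for \(n\geq k\). They are closed by Lemma~\ref{lem:sep}. By \eqref{eq:H},
\begin{equation}\label{eq:U}
\cU'_n=\bigcup_{q\in Q_k}\Big[\sum_{t<n}q(t)\Delta(\cV'_t)+q([n,\infty])\Delta(\cU'_{n-1})\Big]\quad\text{whenever }k>n\geq1.
\end{equation}

(c) Let \(Q_k=\{q_k\}\), and let \(k>n\geq1\). Suppose \(n\leq M\). By \eqref{eq:D} and Lemma~\ref{lem:height}, the set \(\cZ_{n-1}\) contains \(\cV'_t\) for every \(t<n\), but it does not contain \(\cU'_{n-1}=H^{n-1}(n)\). So \eqref{eq:U} gives
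\[
q_k([0,n-1])=\min_{h\in\cU'_n}h(\cZ_{n-1}).
\]
If \(n>M\), then \(q_k([0,n-1])=1\), because all possible levels lie below \(M\). In both cases the value does not depend on \(k\). Hence \(\Phi(t):=q_k([0,t])\) is the same for all \(k\geq t+2\), and \(\Phi\) is nondecreasing. Let \(f\in\Delta(\Nbar)\) have distribution function \(\Phi\) on \(\NN_0\), with the remaining mass at \(\infty\). Since \(q_k([0,k-1])=1\) by (b), we get \(q_k=f\wedge(k-1)\) for all \(k\).

(d) Let \(\cF:=\bigcap_K\overline{\bigcup_{k\geq K}Q_k}\), with closures taken in the compact space \(\Delta(\Nbar)\). This set is nonempty and closed. We first show that \eqref{eq:U} remains true with \(\cF\) in place of \(Q_k\). Note that the \(n+1\) weights in \eqref{eq:U} are continuous on \(\Delta(\Nbar)\).

Any \(h\in\cU'_n\) has a representation \eqref{eq:U} for each \(k>n\). Along a subsequence, the distribution \(q\) and the \(n+1\) component measures converge. The limit represents \(h\) with some \(f\in\cF\). Conversely, each \(f\in\cF\) is a limit of distributions in sets \(Q_k\) with \(k>n\). Keeping the components fixed, any mixture with the weights of \(f\) is a limit of points of the closed set \(\cU'_n\).

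Now let \(\cU_n\) and \(\cV_n\) be the sets from (a) for this \(\cF\). They agree with \(\cU'_n\) and \(\cV'_n\) for \(n=0\). If they agree at all indices below \(n\), the preceding paragraphs give \(\cU'_n=\cU_n\). So the two restrictions always have the same \(U^n\). Both are downward and have tight regimes. Applying the tightness of each to the other shows that they always have the same \(V^n\). Then \(\cV'_n=\cV_n\) by Theorem~\ref{thm:comparison}(b), which completes the induction.
\end{proof}

\begin{example}[Tightness is needed in (d)]
Let \(Q_2=\Delta(\{0,1\})\), and let \(Q_k=\{\delta_{k-1}\}\) otherwise. For \(k\geq2\) we have \(d(k)=k-1\) and \(e(k)=D(k)=k\). By Theorem~\ref{thm:levelk}, there are two regimes with \(U^n=R^n\), but \(V^2\subseteq R^2\) fails in some game. So no censored restriction has this behavior.
\end{example}

For set-valued restrictions without tightness, Theorem~\ref{thm:comparison} still characterizes each of the identities that define two regimes. We do not have a closed-form list of such restrictions.

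\section{Cognitive-Hierarchy Rationalizability}\label{sec:CH}

Theorem~2 of LZ identifies \(\sC^n(k)\) with CH level-\(k\) behavior when \(n\geq k\). Our results give all inclusions among these sets, also for \(n<k\). They show as well when two levels can be told apart.

\begin{proposition}\label{prop:CH}
Fix a full-support \(f\in\Delta(\NN_0)\). Let \(k,l\in\NN\) and \(n,m\in\NN\cup\{\infty\}\).
\begin{enumerate}
\item \(\sC^n(k)\subseteq\sC^m(l)\) holds always if and only if either \(m=1\) and \(k\leq l\), or \(k=l\) and \(n\geq\min\{m,k\}\).
\item For \(k<l\), some game and anchor make \(\sC^n(k)\) and \(\sC^m(l)\) disjoint if and only if \(m\geq2\).
\item For \(k<l\), some game and anchor make \(\sL^n(k)\) and \(\sL^m(l)\) disjoint if and only if \(n\geq k\) and \(m>k\).
\end{enumerate}
\end{proposition}

By (a), the threshold \(n\geq k\) in their Theorem~2 is sharp for every \(f\) and every \(k\). Moreover, the behavior of a CH type across games determines both \(k\) and \(\min\{n,k\}\). Under (KL), in contrast, all levels above the order behave alike.

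\begin{proof}
Under the CH restriction, \(H^1(l)=\{h\in\Delta(\cH):h(\{\zero\})\geq f^l(0)\}\). If \(m\geq2\), every \(h\in H^m(l)\) has \(h(\{\zero\})=f^l(0)\). The number \(f^l(0)\) is strictly decreasing in \(l\), and \(\emptyset\neq H^\infty(k)\subseteq H^n(k)\subseteq H^1(k)\).

It follows that \(H^n(k)\subseteq H^1(l)\) if and only if \(k\leq l\). For \(m\geq2\), the inclusion \(H^n(k)\subseteq H^m(l)\) requires \(k=l\), and the two sets are disjoint if \(k<l\). Theorem~\ref{thm:comparison} gives (b), and it gives (a) for \(k\neq l\). For \(k=l\), the inclusion is trivial if \(n\geq m\). If \(n<m\), Theorem~\ref{thm:levelk}(d) shows that it holds always if and only if \(n\geq D(k)=k\).

Under (KL), the proof of Theorem~\ref{thm:regimes}(a) gives \(H^n(k)=\cR_n\) for \(n<k\) and \(H^n(k)=\{\ell_k\}\) for \(n\geq k\). Also, \(\ell_j\in\cR_n\) if and only if \(n\leq j\). If \(n<k\), then \(\ell_l\in H^n(k)\cap H^m(l)\). If \(n\geq k\), the two sets meet if and only if \(\ell_k\in H^m(l)\), that is, \(m\leq k\). Theorem~\ref{thm:comparison}(c) gives (c).
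\end{proof}

\begin{example}[A betting game for CH]
Let \(f(t)=2^{-t-1}\), so that \(f^2(0)=\frac23\) and \(f^3(0)=\frac47\). Consider the symmetric game with anchor \(\delta_z\) in which the row player's payoffs are
\[
\begin{array}{c@{\qquad}rrr}
\toprule
 & x & y & z\\
\midrule
x & -3 & -3 & 2\\
y & 0 & 0 & 0\\
z & -1 & -1 & -1\\
\bottomrule
\end{array}
\]
Action \(z\) is dominated, and \(x\) is strictly better than \(y\) exactly when \(z\) has probability above \(\frac35\). Type \(2\) chooses \(x\) at every order \(n\geq1\). Type \(3\) chooses \(y\) at every order \(m\geq2\). At order \(1\), type \(3\) may choose either action, since she may believe that co-players of positive level also play \(z\).
\end{example}

\begin{thebibliography}{99}\small
\bibitem[Battigalli and Siniscalchi(2003)]{bs} Battigalli, P. and M. Siniscalchi (2003): ``Rationalization and Incomplete Information,'' \emph{Advances in Theoretical Economics}, 3(1), Article 3.
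\bibitem[Bergemann and Morris(2009)]{bm} Bergemann, D. and S. Morris (2009): ``Robust Virtual Implementation,'' \emph{Theoretical Economics}, 4, 45--88.
\bibitem[Bergemann et~al.(2017)]{bmt} Bergemann, D., S. Morris, and S. Takahashi (2017): ``Interdependent Preferences and Strategic Distinguishability,'' \emph{Journal of Economic Theory}, 168, 329--371.
\bibitem[Brandenburger et~al.(2020)]{bfk} Brandenburger, A., A. Friedenberg, and T. Kneeland (2020): ``Two Approaches to Iterated Reasoning in Games,'' working paper.
\bibitem[Camerer et~al.(2004)]{chc} Camerer, C. F., T.-H. Ho, and J.-K. Chong (2004): ``A Cognitive Hierarchy Model of Games,'' \emph{Quarterly Journal of Economics}, 119, 861--898.
\bibitem[Dekel et~al.(2006)]{dfm06} Dekel, E., D. Fudenberg, and S. Morris (2006): ``Topologies on Types,'' \emph{Theoretical Economics}, 1, 275--309.
\bibitem[Dekel et~al.(2007)]{dfm07} Dekel, E., D. Fudenberg, and S. Morris (2007): ``Interim Correlated Rationalizability,'' \emph{Theoretical Economics}, 2, 15--40.
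\bibitem[Ely and P\k{e}ski(2006)]{ely} Ely, J. C. and M. P\k{e}ski (2006): ``Hierarchies of Belief and Interim Rationalizability,'' \emph{Theoretical Economics}, 1, 19--65.
\bibitem[Fagin and Halpern(1994)]{fh} Fagin, R. and J. Y. Halpern (1994): ``Reasoning about Knowledge and Probability,'' \emph{Journal of the ACM}, 41, 340--367.
\bibitem[Germano et~al.(2020)]{gwz} Germano, F., J. Weinstein, and P. Zuazo-Garin (2020): ``Uncertain Rationality, Depth of Reasoning and Robustness in Games with Incomplete Information,'' \emph{Theoretical Economics}, 15, 89--122.
\bibitem[Gossner and Veiel(2026)]{gv} Gossner, O. and R. Veiel (2026): ``Strategic Type Spaces,'' arXiv:2606.08297.
\bibitem[Jonsson and Larsen(1991)]{jl} Jonsson, B. and K. G. Larsen (1991): ``Specification and Refinement of Probabilistic Processes,'' \emph{Proceedings of the Sixth IEEE Symposium on Logic in Computer Science}, 266--277.
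\bibitem[Keynes(1936)]{keynes} Keynes, J. M. (1936): \emph{The General Theory of Employment, Interest and Money}, Macmillan.
\bibitem[Levin and Zhang(2022)]{levin} Levin, D. and L. Zhang (2022): ``Bridging Level-K to Nash Equilibrium,'' arXiv:2202.12292.
\bibitem[Liu(2024)]{liu} Liu, S. (2024): ``Level-\(k\) Reasoning, Cognitive Hierarchy, and Rationalizability,'' arXiv:2404.19623.
\bibitem[Liu and Ziegler(2025)]{lz} Liu, S. and G. Ziegler (2025): ``Reasoning About Bounded Reasoning,'' arXiv:2506.19737.
\bibitem[Liu and Ziegler(2026)]{lz2} Liu, S. and G. Ziegler (2026): ``Robust Downward Reasoning and Rationalizability,'' arXiv:2611.41416.
\bibitem[Mertens and Zamir(1985)]{mz} Mertens, J.-F. and S. Zamir (1985): ``Formulation of Bayesian Analysis for Games with Incomplete Information,'' \emph{International Journal of Game Theory}, 14, 1--29.
\bibitem[Monderer and Samet(1989)]{ms} Monderer, D. and D. Samet (1989): ``Approximating Common Knowledge with Common Beliefs,'' \emph{Games and Economic Behavior}, 1, 170--190.
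\bibitem[Nagel(1995)]{nagel} Nagel, R. (1995): ``Unraveling in Guessing Games: An Experimental Study,'' \emph{American Economic Review}, 85, 1313--1326.
\bibitem[Schipper and Zhou(2024)]{sz} Schipper, B. C. and H. Zhou (2024): ``Level-\(k\) Thinking in the Extensive Form,'' arXiv:2311.07789.
\bibitem[Shi and Naumov(2024)]{shi} Shi, Q. and P. Naumov (2024): ``Uncommon Belief in Rationality,'' arXiv:2412.09407.
\bibitem[Stahl and Wilson(1995)]{stahl} Stahl, D. O. and P. W. Wilson (1995): ``On Players' Models of Other Players: Theory and Experimental Evidence,'' \emph{Games and Economic Behavior}, 10, 218--254.
\bibitem[Strassen(1965)]{strassen} Strassen, V. (1965): ``The Existence of Probability Measures with Given Marginals,'' \emph{Annals of Mathematical Statistics}, 36, 423--439.
\bibitem[Strzalecki(2014)]{strzalecki} Strzalecki, T. (2014): ``Depth of Reasoning and Higher Order Beliefs,'' \emph{Journal of Economic Behavior and Organization}, 108, 108--122.
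\end{thebibliography}

\appendix
\section{Robustness to Payoffs and Anchors}

\begin{proof}[Proof of Proposition~\ref{prop:robust}]
For a test \(E\) with a fixed expression, let \(E^{-\varepsilon}\) be obtained by replacing ``\(\geq0\)'' with ``\(\geq-\varepsilon\)'' in every bracket. By induction on the expression and bounded convergence, these closed sets decrease to \(E\) as \(\varepsilon\downarrow0\). So a compact set that misses \(E\) also misses \(E^{-\varepsilon}\) for small \(\varepsilon\).

For the first claim, choose \(h\in H\setminus H'\). We may take \(h\neq\zero\), since if \(\zero\in H\setminus H'\), then also \(\top\in H\setminus H'\). By Lemma~\ref{lem:sep}, there are a test \(E\) and \(\varepsilon\in(0,1)\) with \(h\in E^{+\varepsilon}\) and \(E^{-\varepsilon}\cap H'=\emptyset\). For the second claim, take the finite cover of \(\cH\) from the proof of Theorem~\ref{thm:comparison}(c). Choose \(\varepsilon\in(0,1)\) so that, for each test \(E\) in the cover, \(E^{-\varepsilon}\) misses \(H\) or misses \(H'\).

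In either case, form the betting game and add copies of the action \(\zero\) for both players. With enough copies, the uniform anchor puts probability arbitrarily close to one on \(\zero\) and its copies, while the range of payoffs is unchanged. Now perturb the payoffs and the uniform anchor slightly. From here on, \(b_i^j\) refers to the perturbed game, and a copy of \(\zero\) counts as a member of \(\tau(F)\) whenever \(\zero\) does.

Given a conjecture \(\int\kappa\,dg\) with \(g\in\Delta(\cH)\), let \(\nu\in\Delta(A)\) be obtained by merging the copies with \(\zero\) and resetting \(\kappa(\zero)\) to \(\delta_\zero\). With enough copies and a small enough perturbation, every best reply to \(\int\kappa\,dg\) loses less than \(\varepsilon\) against \(\nu\) in the original betting game, uniformly in \(g\) and \(\kappa\). By (\(\ast\)), such a best reply is a vector \(y\) satisfying
\begin{equation}\label{eq:margin}
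y_s=1\implies\nu\cdot\hat\phi_s\geq-\varepsilon,\qquad\nu\cdot\hat\phi_s>\varepsilon\implies y_s=1.
\end{equation}
With the first implication, the induction proving \eqref{eq:sound} gives
\begin{equation}\label{eq:sound2}
b_i^j(g)\cap\tau(F)\neq\emptyset\implies g\in F^{-\varepsilon}
\end{equation}
for all subtests \(F\), all large \(j\), and all \(g\neq\zero\). In the second claim, every action lies in \(\tau(E)\) for a test \(E\) of the cover. So \eqref{eq:sound2} and Proposition~\ref{prop:rep} exclude it for one of the two types.

In the first claim, \eqref{eq:sound2} shows that \(\sP_{i,p}^m(l)\) misses \(\tau(E)\). To see that \(\sQ_{i,p}^n(k)\) meets \(\tau(E)\), define Borel maps \(\xi_i^j:\cH\to A\) that fix \(\zero\) and \(\top\), starting from \(\xi_i^0:=\tau\). For \(g\in\Delta(\cH)\), let \(\xi_i^{j+1}(g)\) be the first best reply to \(\int\kappa\,dg\) in a fixed ordering of actions, where \(\kappa(\zero)=p_{-i}\) and \(\kappa(g')=\delta_{\xi_{-i}^j(g')}\) for \(g'\neq\zero\). Then \(\xi_i^j(g)\in b_i^j(g)\) for all \(g\neq\zero\).

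We show by induction on \(j\) that \(g\in F^{+\varepsilon}\) implies \(\xi_i^j(g)\in\tau(F)\) for every subtest \(F\). For \(j=0\), this holds because \(F^{+\varepsilon}\subseteq F\). In the inductive step, \(N\), unions, and intersections are immediate, since subtests are unions of fibers of \(\tau\). So is the case \(g=\top\). Let \(F=[\phi_s]\) with \(\phi_s=c_0+\sum_uc_u1_{F_u}\), and let \(g\in F^{+\varepsilon}\cap\Delta(\cH)\). The induction hypothesis gives
\[
\nu\cdot\hat\phi_s\geq c_0+\sum_uc_u\,g(F_u^{+\varepsilon})>\varepsilon,
\]
and the second implication in \eqref{eq:margin} completes the step.

Thus \(\xi_i^j(h)\in b_i^j(H)\cap\tau(E)\) for all \(j\). By Proposition~\ref{prop:rep}, \(\sQ_{i,p}^n(k)\) meets \(\tau(E)\).
\end{proof}

\end{document}
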